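# CM values of higher Green's functions without Borcherds products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viazovska proved that the higher Green's function attached to a Hecke relation, evaluated at two CM points of the same imaginary quadratic field, is the logarithm of an algebraic number. We give a short proof from classical facts. We replace the integrand of a theta integral by one that is odd at an auxiliary prime. The CM value then becomes the logarithm of a ratio of two values of an ordinary modular function.

## 1. Introduction

Write $\tau=u+iv\in\mathbb H$ and $\Delta=v^2(\partial_u^2+\partial_v^2)$. Let $k\ge2$ be an integer. The higher Green's function $G_k(z_1,z_2)$ is real and $\mathrm{SL}_2(\mathbb Z)$-invariant in each variable. As a function of $z_1$:

- it is smooth off the orbit of $z_2$, where it satisfies $\Delta G_k=k(k-1)G_k$;
- it tends to $0$ at the cusp;
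- near $z_2$ it equals $|\mathrm{Stab}_{\mathrm{PSL}_2(\mathbb Z)}(z_2)|\log|z_1-z_2|+O(1)$.

A *relation* is a finitely supported sequence of integers $\lambda=(\lambda_m)_{m\geq1}$ such that $\sum\lambda_ma_m=0$ for every cusp form $\sum a_mq^m\in S_{2k}(\mathrm{SL}_2(\mathbb Z))$. Put
$$G_{k,\lambda}(z_1,z_2)=\sum_m\lambda_m m^{k-1}\sum_{\substack{x\in \mathrm{SL}_2(\mathbb Z)\backslash M_2(\mathbb Z)\\ \det x=m}}G_k(z_1,xz_2).$$
Let $\Lambda$ be the $\mathbb Q$-vector space of logarithms of positive real algebraic numbers.

**Theorem** (Viazovska [V1]). *Let $\lambda$ be a relation, and let $\zeta_1,\zeta_2\in\mathbb H$ lie in the same imaginary quadratic field $K$. If $G_{k,\lambda}$ is not singular at $\zeta=(\zeta_1,\zeta_2)$, then $G_{k,\lambda}(\zeta)\in\Lambda$.*

The discriminants of $\zeta_1$ and $\zeta_2$ are arbitrary. We assume only that $G_{k,\lambda}(z_1,\zeta_2)$ is bounded as $z_1\to\zeta_1$, and the value means the limit. So points where the singularities of individual terms cancel are included.

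### Previous work

The statement comes from conjectures of Gross–Zagier [GZ] and Gross–Kohnen–Zagier [GKZ]. Zhang [Z] obtained a conditional result, and Mellit [M] treated $k=2$, $\zeta_2=i$. After [V1], the theorem was refined and generalized by Viazovska [V2] and by Bruinier–Ehlen–Yang [BEY], the latter building on work of Duke–Li and Ehlen. Li [L] and Bruinier–Li–Yang [BLY] settled the case of two different fields. Brown–Fonseca [BF] gave a motivic proof for $k=2$, which is conditional for general $k$.

The simplest proofs I know for all $k$ are that of [V1] and its variant sketched in [L, §1.2]. They reduce to an integral in weight one, enlarge the lattice using two unimodular lattices (of rank 24 in [V1]), and apply Borcherds' product theorem [Bo, Theorem 13.3]. They also need that the product has a multiplier of finite order and, with its exact normalizing constant, is defined over $\overline{\mathbb Q}$. To my knowledge, every earlier unconditional proof for all $k$ depends on this theory.

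### What is new

The proof below neither cites nor reproves that theory. It is replaced by two short arguments.

- Lemma 6 constructs an inverse of a binary theta series that is odd at an auxiliary prime.
- Proposition 7 shows that the theta integral of an odd form is the logarithm of a cross-ratio. The multiplier and the normalizing constant cancel in the cross-ratio, so neither has to be determined.

No Fourier expansion of a theta lift is computed. We use no auxiliary lattices of higher rank, harmonic Maass forms or Rankin–Cohen brackets. The argument stays in the quadratic space $M_2(\mathbb Q)$, and its only arithmetic input is that singular moduli are algebraic and modular curves are defined over $\overline{\mathbb Q}$. I do not claim the later refinements on fields of definition, factorizations or different fields.

Sections 3–5 follow the strategy of [V1], which builds on ideas of Borcherds, Bruinier, Kudla and Schofer. We give complete, shorter proofs of these steps. Dividing by a theta series goes back to Borcherds' embedding trick [Bo, §8]. Li [L] uses a related partition of unity, and takes differences of CM values to remove a normalizing constant.

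## 2. Notation and classical facts

Put $e(a)=e^{2\pi ia}$, $q^a=e(a\tau)$, $Y=1/(4\pi v)$ and $d\mu=du\,dv/v^2$. Let $\mathcal F_T$ be the part $v\le T$ of the standard fundamental domain of $\mathrm{SL}_2(\mathbb Z)$.

**Forms.** Let $(M,Q)$ be an even lattice of even rank and signature $(r^+,r^-)$, with dual $M'$. The Weil representation $\rho_M$ of $\mathrm{SL}_2(\mathbb Z)$ acts on functions $\varphi$ on $M'/M$. The generators $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ send $\varphi$ to
$$e(Q(x))\varphi(x)\qquad\text{and}\qquad \frac{e((r^--r^+)/8)}{|M'/M|^{1/2}}\sum_{x'\in M'/M}e(-(x,x'))\varphi(x').$$
This representation is unitary, has finite image, and commutes with the isometries of $M'/M$. Orthogonal sums of lattices give tensor products. We use the bilinear pairing $\langle\varphi,\psi\rangle=\sum_{x\in M'/M}\varphi(x)\psi(x)$.

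A *form of weight $\ell$ for $M$* is a function $F=(F_x)_{x\in M'/M}$ on $\mathbb H$ such that:

- $F$ transforms with weight $\ell$ and the dual of $\rho_M$;
- $F$ is a polynomial in $Y$ whose coefficients are $q$-series that converge on $\mathbb H$, have finitely many negative exponents, and have **rational** coefficients.

We call $F$ *holomorphic* if $Y$ does not occur, so poles at the cusp are allowed. We regard $F_x$ as defined for all $x\in M\otimes\mathbb Q$, with $F_x=0$ for $x\notin M'$. By the formulas above, a form for $M$ is then a form for each sublattice of finite index.

Let $D=(2\pi i)^{-1}\partial_\tau$. The Maass operator $\delta_\ell=D-\ell Y=v^{-\ell}Dv^\ell$ raises the weight of a form by $2$, and $\partial_Y=8\pi iv^2\partial_{\bar\tau}$ lowers it by $2$. We have
$$DY=Y^2,\qquad \partial_Y\delta_\ell-\delta_{\ell-2}\partial_Y=-\ell,\qquad \Delta=\delta_{-2}\partial_Y.\tag{1}$$

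**Theta series.** Let $V=M_2(\mathbb Q)$ with $Q=\det$. The lattice $L=M_2(\mathbb Z)$ is even and unimodular. For $x\in V$ and $z=(z_1,z_2)\in\mathbb H^2$, with $y_\nu=\operatorname{Im}z_\nu$, put
$$\binom{w}{w'}=x\binom{z_2}{1},\qquad x_+=\frac{w-\bar z_1w'}{2\sqrt{y_1y_2}},\qquad x_-=\frac{w-z_1w'}{2\sqrt{y_1y_2}},\qquad R(x,z)=|x_-|^2 .$$
Then $Q(x)=|x_+|^2-|x_-|^2$. For $x\neq0$, we have $R(x,z)=0$ exactly when $Q(x)>0$ and $z_1=xz_2$. Also
$$R\big(\gamma_1x\gamma_2^{-1},(\gamma_1z_1,\gamma_2z_2)\big)=R(x,z)\qquad(\gamma_1,\gamma_2\in\mathrm{SL}_2(\mathbb Z)).\tag{2}$$
For $M\subset L$ of finite index and $\beta\in M'/M$, define
$$\Theta_\beta(\tau,z)=v\sum_{x\in\beta}q^{Q(x)}e^{-4\pi vR(x,z)},\qquad \Theta^*_\beta(\tau,z)=v\sum_{x\in\beta}x_+^2\,q^{Q(x)}e^{-4\pi vR(x,z)}.$$

Besides textbook analysis and level one modular forms, we use three classical facts.

**(A) The theta transformation formula** (Poisson summation; see [Bo, Theorem 4.1]). The vectors $\Theta$ and $\Theta^*$ transform in $\tau$ with $\rho_M$, with weights $0$ and $2$. For a definite binary even lattice $M$, define $\theta_M$ to have components $\sum_{x\in\beta}q^{Q(x)}$ in the positive case and $v\sum_{x\in\beta}e(Q(x)\bar\tau)$ in the negative case. It transforms with $\rho_M$, with weight $1$ or $-1$ respectively.

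**(B) Jacobi's triple product.** For $|a|<1$ and $b\ne0$,
$$\sum_{\nu\in\mathbb Z}a^{\nu^2}b^\nu=\prod_{m\ge1}(1-a^{2m})(1+a^{2m-1}b)(1+a^{2m-1}b^{-1}).$$
In particular, the sum is nonzero if $|a|<|b|\le1$.

**(C) Singular moduli** [Sh, Chapters 4–6]. The value of $j$ at an imaginary quadratic point is algebraic. The compact modular curve $X(n)$, with its map $j$ to $\mathbb P^1$, is defined over $\overline{\mathbb Q}$. Hence its cusps and CM points are $\overline{\mathbb Q}$-points.

## 3. Theta integrals

**Lemma 1.** *We have*
$$\Delta_{z_1}\Theta=\Delta_{z_2}\Theta=\Delta_\tau\Theta,\qquad v^{-2}\,\partial_{z_1}\partial_{\bar z_2}\Theta=\frac{2\pi i}{y_1y_2}\,\partial_{\bar\tau}\Theta^*.$$

Identities of this kind are well known; compare [BFu].

*Proof.* Direct differentiation gives
$$\partial_{z_1}R=\frac{i\,x_+\overline{x_-}}{2y_1},\qquad \partial_{\bar z_2}R=\frac{-i\,x_+x_-}{2y_2},\qquad \partial_{z_1}\partial_{\bar z_2}R=\frac{x_+^2}{4y_1y_2},\qquad \Delta_{z_\nu}R=2R+Q.$$
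So each of the three Laplacians multiplies the term $vq^{Q}e^{-4\pi vR}$ by $16\pi^2v^2R(R+Q)-4\pi v(2R+Q)$. On both sides of the last identity, the term of index $x$ is $\frac{\pi}{y_1y_2}(4\pi vR-1)\,x_+^2q^Qe^{-4\pi vR}$. ∎

Let $F$ be a form of weight $0$ for a lattice $M\subset L$ of finite index. Let $c(x,v)$ be the coefficient of $q^{-Q(x)}$ in $F_x$. It is a polynomial in $Y$, whose constant term we denote by $c(x)\in\mathbb Q$. We consider only $F$ with $c(0)=0$, and define
$$\Phi_F(z)=\lim_{T\to\infty}\int_{\mathcal F_T}\langle F(\tau),\Theta(\tau,z)\rangle\,d\mu .$$
Let $Z_F$ be the union of the graphs $z_1=xz_2$ over all $x$ with $Q(x)>0$ and $c(x,\cdot)\ne0$. By (2),
$$\Phi_F(\gamma_1z_1,\gamma_2z_2)=\Phi_{F'}(z),\qquad\text{where } F'_x=F_{\gamma_1x\gamma_2^{-1}}.\tag{3}$$
Here $F'$ is a form for $\gamma_1^{-1}M\gamma_2$.

**Lemma 2.**

(a) *$\Phi_F$ is real and smooth off $Z_F$. Near any $z^0\in\mathbb H^2$, the function*
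$$\Phi_F(z)+\sum_{x\ne0,\ R(x,z^0)=0}c(x)\log R(x,z)$$
*extends continuously, and smoothly if $F$ is holomorphic. The sum is finite.*

(b) *For fixed $z_2$ and $\gamma\in\mathrm{SL}_2(\mathbb Z)$, the function $\Phi_F(\gamma z_1,z_2)$ is smooth for large $y_1$ and is $O(y_1\log y_1)$.*

(c) *If $\Delta F=aF$ with $a$ constant, then $\Delta_{z_1}\Phi_F=\Delta_{z_2}\Phi_F=a\Phi_F$ off $Z_F$.*

(d) *If $F$ is holomorphic, then $\Phi_F$ is pluriharmonic off $Z_F$.*

*Proof.* Integrating over $u$ in the region $v\ge1$ gives
$$\Phi_F(z)=\int_{\mathcal F_1}\langle F,\Theta\rangle\,d\mu+\sum_{x\in M'}\int_1^\infty c(x,v)\,e^{-4\pi vR(x,z)}\,\frac{dv}{v}.\tag{4}$$
The term $x=0$ is a finite constant, because $c(0)=0$. Only vectors with $Q(x)\le C$ occur, where $C$ bounds the order of the pole of $F$.

The $q$-series converge on $\mathbb H$, and $-Q(x)\le R$. Hence $c(x,v)\ll e^{R}$ uniformly for $v\geq1$. The term of index $x\neq0$ is therefore
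$$\ll e^{-\|x\|^2}\big(1+\log^+(1/R)\big),\quad\text{where}\quad \|x\|^2=2R+Q=\frac{|w-w'\operatorname{Re}z_1|^2+y_1^2|w'|^2}{2y_1y_2}.\tag{5}$$

(a) The form $\|x\|^2$ is positive definite. So, locally in $z$, only finitely many terms have $R\le1$, and the sum of the others converges uniformly with all derivatives. For each of the finitely many terms, use that
$$\int_1^\infty e^{-4\pi vR}\,\frac{dv}v+\log R\quad\text{extends to an entire function of }R.\tag{6}$$
The part $c(x,v)-c(x)=O(1/v)$ contributes a continuous function of $R\ge0$, and is absent if $F$ is holomorphic. Finally, $\Phi_F$ is real because $\tau\mapsto-\bar\tau$ conjugates the integrand.

(b) By (3) we may take $\gamma=1$. The numbers $w,w'$ lie in a fixed lattice in $\mathbb C$, so $\sum_xe^{-\|x\|^2}=O(y_1)$. This bounds the integral over $\mathcal F_1$.

Now let $x\ne0$ with $Q(x)\le C$, and let $y_1$ be large. If $w'\ne0$, the formula for $\|x\|^2$ gives $R\ge1$. If $w'=0$, then $R=|w|^2/(4y_1y_2)\gg1/y_1$. Summing (5) proves (b).

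(c) Off $Z_F$, the convergence in (a) lets us differentiate under the limit. By Lemma 1 and Green's formula,
$$(\Delta_{z_\nu}-a)\Phi_F=\lim_{T\to\infty}\int_0^1\big(\langle F,\partial_v\Theta\rangle-\langle\partial_vF,\Theta\rangle\big)\big|_{v=T}\,du .$$
The other sides of $\mathcal F_T$ cancel by modularity. The terms $x\ne0$ decay exponentially in $T$. The term $x=0$ is $c(0,T)-T\,\partial_vc(0,T)=O(1/T)$.

(d) By Lemma 1, $\langle F,\partial_{z_1}\partial_{\bar z_2}\Theta\rangle\,d\mu$ equals $d(\langle F,\Theta^*\rangle\,d\tau)$ up to a factor independent of $\tau$. The form $\langle F,\Theta^*\rangle\,d\tau$ is invariant. Its integral along $v=T$ decays exponentially, since $\Theta^*$ has no term $x=0$. By Stokes' theorem, $\partial_{z_1}\partial_{\bar z_2}\Phi_F=0$. This equation, its conjugate, and (c) with $a=0$ prove (d). ∎

## 4. The Green's function as a theta integral

There is a weakly holomorphic modular form $g=\sum\lambda_mq^{-m}+O(1)$ of level one and weight $2-2k$ with rational coefficients. We recall why. Write $2k=12d+r$ with $r\in\{0,4,6,8,10,14\}$, so that $d=\dim S_{2k}$. Multiply $E_{14-r}/\eta^{24(d+1)}$, where $E_0=1$, by a polynomial in $j$ so as to match $\lambda_m$ for all $m>d$. By the residue theorem, the principal part of the result is a relation. It differs from $\lambda$ by a relation supported on $m\le d$. That relation is zero, since $S_{2k}$ contains forms of each order $1,\dots,d$ at the cusp.

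Put $h=\delta_{-2}\delta_{-4}\cdots\delta_{2-2k}\,g$. This is a form of weight $0$ for $L$. By (1),
$$\Delta h=\big(2+4+\dots+(2k-2)\big)h=k(k-1)h.$$
The coefficient of $Y^0$ in $h$ is $D^{k-1}g$. So $c(0)=0$, and $c(x)=(-m)^{k-1}\lambda_m$ for $x\in L$ with $\det x=m>0$.

**Proposition 3.** $\Phi_h=4(-1)^kG_{k,\lambda}$.

*Proof.* Fix $z_2$, and let $U=\Phi_h-4(-1)^kG_{k,\lambda}$, an $\mathrm{SL}_2(\mathbb Z)$-invariant function of $z_1$. Each $x\in L$ of determinant $m>0$ contributes a multiple of $\log|z_1-xz_2|$ to the singularities of both functions. The multiple is $\frac12\lambda_mm^{k-1}$ for $G_{k,\lambda}$, and $-2c(x)$ for $\Phi_h$ by Lemma 2(a). These contributions cancel in $U$.

So $U$ is locally bounded and satisfies $\Delta U=k(k-1)U$ off a discrete set. Its singularities are therefore removable. By Lemma 2(b), $U=o(y_1^k)$ at the cusp.

The Eisenstein series $\mathsf E(z_1)=\sum_{\gamma\in\Gamma_\infty\backslash\mathrm{SL}_2(\mathbb Z)}(\operatorname{Im}\gamma z_1)^k\ge y_1^k$ satisfies the same equation. For $\epsilon>0$, the function $\pm U-\epsilon\mathsf E$ tends to $-\infty$ at the cusp, so it attains a maximum. Its Laplacian is $\le0$ there, so the maximum is $\le0$. Thus $|U|\le\epsilon\mathsf E$ for all $\epsilon>0$, and $U=0$. ∎

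## 5. The value at the CM point

At $z=\zeta$, define
$$P=\{x\in V:x_-=0\},\qquad N=\{x\in V:x_+=0\}.$$
These are the kernels of the $\mathbb Q$-linear maps $w-\zeta_1w'$ and $w-\bar\zeta_1w'$ from $V$ to $K$, so each has dimension at least $2$. This is where we use that $\zeta_1$ and $\zeta_2$ lie in the same field. Since $Q=|x_+|^2-|x_-|^2$, we get an orthogonal decomposition $V=P\oplus N$ into a positive and a negative plane.

Let $N_0=L\cap N$. Choose an odd prime $p\nmid|N_0'/N_0|$ and an orthogonal basis $b_1,b_2\in L$ of $P$. From now on,
$$P_0=4p\mathbb Zb_1\oplus\mathbb Zb_2,\qquad M=P_0\oplus N_0\subset L .$$
Then $\Theta(\tau,\zeta)=\theta_{P_0}\otimes\theta_{N_0}$. Pairing a form $F$ of weight $0$ for $M$ with $\theta_{P_0}$ gives a form $F^\flat$ of weight $1$ for $N_0$:
$$F^\flat_{x'}=\sum_{x\in P_0'}F_{x+x'}\,q^{Q(x)},\qquad \langle F,\Theta(\cdot,\zeta)\rangle=\langle F^\flat,\theta_{N_0}\rangle .$$

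For a form $f$ for $N_0$, let $\kappa(f)$ be the coefficient of $q^0Y^0$ in $f_0$. As $v\to\infty$,
$$\int_0^1\langle f,\theta_{N_0}\rangle\,du=\kappa(f)\,v+O(1).\tag{7}$$
So, if $f$ has weight $1$ and $\kappa(f)=0$, we may define
$$I(f)=\lim_{T\to\infty}\int_{\mathcal F_T}\langle f,\theta_{N_0}\rangle\,d\mu .$$

**Lemma 4.** *The function $\Phi_F(z_1,\zeta_2)$ is bounded as $z_1\to\zeta_1$ if and only if $\kappa(F^\flat)=0$. In that case it has a limit, written $\Phi_F[\zeta]$, and $\Phi_F[\zeta]\equiv I(F^\flat)\pmod\Lambda$.*

*Proof.* Put $\kappa=\kappa(F^\flat)=\sum_{0\ne x\in P}c(x)$. For $x\in P$ we have
$$R(x,(z_1,\zeta_2))=Q(x)\varepsilon,\qquad\text{where }\varepsilon=\frac{|z_1-\zeta_1|^2}{4y_1\operatorname{Im}\zeta_1}.$$
Split off from (4) the finite sum
$$\sum_{0\ne x\in P}c(x)\int_1^\infty e^{-4\pi vQ(x)\varepsilon}\,\frac{dv}v=\kappa\,(C_0-\log\varepsilon)-\sum_{0\ne x\in P}c(x)\log Q(x)+o(1).$$
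Here $C_0$ is the value of (6) at $R=0$, and the last sum lies in $\Lambda$. The rest of (4) is continuous at $\zeta$, with value
$$\lim_{T\to\infty}\Big(\int_{\mathcal F_T}\langle F^\flat,\theta_{N_0}\rangle\,d\mu-\kappa\log T\Big).$$
Both assertions follow. ∎

The next lemma uses the standard decomposition of nearly holomorphic forms, due to Shimura.

**Lemma 5.** *Let $H$ be a form of weight $1$ for $N_0$ with $\kappa(H)=0$. There is a holomorphic form $f$ of weight $1$ for $N_0$ with $\kappa(f)=0$ and $I(f)=I(H)$.*

*Proof.* Suppose $H$ has degree $d\ge1$ in $Y$. Its leading coefficient $H^{\rm top}=\partial_Y^dH/d!$ is a holomorphic form of weight $1-2d$. By (1), the leading term of $\delta_{-1}\delta_{-3}\cdots\delta_{1-2d}H^{\rm top}$ is $(2d-1)(2d-2)\cdots d\cdot H^{\rm top}Y^d$. Subtracting a rational multiple of this form from $H$ lowers the degree. By induction,
$$H=f+\delta_{-1}\psi,$$
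with $f$ holomorphic and $\psi$ a form of weight $-1$.

The coefficient of $Y^0$ in $\delta_{-1}\psi$ is a derivative, so $\kappa(\delta_{-1}\psi)=0$. Since $\theta_{N_0}/v$ is antiholomorphic, $\langle\delta_{-1}\psi,\theta_{N_0}\rangle\,d\mu$ is a constant times the differential of the invariant form $v^{-2}\langle\psi,\theta_{N_0}\rangle\,d\bar\tau$. By (7), the integral of that form along $v=T$ is $O(1/T)$. Stokes' theorem gives $I(\delta_{-1}\psi)=0$. ∎

## 6. An odd inverse of the theta series

Choose a multiple $n$ of $4p$ with $nL\subset M$, so that $M'\subset n^{-1}L$. Choose an integer $s$ with
$$s\equiv-1\ \text{ modulo the $p$-part of }n^2,\qquad s\equiv1\ \text{ modulo the prime-to-$p$ part of }n^2 .$$
Since $s^2\equiv1\pmod{n^2}$, multiplication by $s$ is an isometric involution of $M'/M$. By the choice of $p$, it is the identity on $N_0'/N_0$. Call a function $\varphi$ on $M'/M$ or $P_0'/P_0$ *odd at $p$* if $\varphi(sx)=-\varphi(x)$.

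**Lemma 6.** *There is a holomorphic form $\xi$ of weight $-1$ for $P_0$ that is odd at $p$ and satisfies $\langle\xi,\theta_{P_0}\rangle=1$.*

*Proof.* For a function $\varphi$ on $P_0'/P_0$, write $\theta_\varphi=\langle\varphi,\theta_{P_0}\rangle$. The function $\varphi_0=\mathbf 1_{b_1+P_0}-\mathbf 1_{sb_1+P_0}$ is odd at $p$. Since $-s\equiv2p+1\pmod{4p}$,
$$\theta_{\varphi_0}=\sum_{\nu\in\mathbb Z}(-1)^\nu q^{Q(b_1)(2p\nu+1)^2}\cdot\sum_{\nu\in\mathbb Z}q^{Q(b_2)\nu^2}.$$
By (B), this has no zeros on $\mathbb H$. Thus $\varphi_0/\theta_{\varphi_0}$ pairs to $1$ with $\theta_{P_0}$. We now average, to obtain the transformation law while keeping rational coefficients.

Within the space of functions odd at $p$, let $W$ be the Hermitian orthogonal complement of the kernel of $\varphi\mapsto\theta_\varphi$. The kernel is defined over $\mathbb Q$, and by (A) it is stable under the dual of $\rho_{P_0}$. Hence the same holds for $W$.

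Let $\mathcal S$ be the set of lines $\mathbb C\varphi\subset W$ for which $\theta_\varphi$ has no zeros on $\mathbb H$. It contains the line through the projection of $\varphi_0$, and it is stable under $\mathrm{SL}_2(\mathbb Z)$ by (A).

*The set $\mathcal S$ is finite.* All $\theta_\varphi$ are modular forms of weight $1$ for one subgroup of finite index, holomorphic at the cusps. Such a form without zeros on $\mathbb H$ is determined up to a scalar by its orders at the cusps. These orders are nonnegative, have bounded denominators and have a fixed sum. Also, $\varphi\mapsto\theta_\varphi$ is injective on $W$.

*The set $\mathcal S$ is stable under $\mathrm{Aut}(\mathbb C)$.* Choose a generator $\varphi$ of each line. The product $\prod_{\mathcal S}\theta_\varphi$ is a modular form for $\mathrm{SL}_2(\mathbb Z)$ with a character, necessarily of order dividing $12$. It has no zeros on $\mathbb H$, so
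$$\prod_{\mathcal S}\theta_\varphi^{12}=a\,\eta^{24|\mathcal S|}\qquad\text{with }a\in\mathbb C^\times .$$
Apply $\sigma\in\mathrm{Aut}(\mathbb C)$ to the coefficients of this identity. It shows that no $\theta_{\sigma\circ\varphi}$ vanishes on $\mathbb H$.

Now put
$$\xi=\frac1{|\mathcal S|}\sum_{\mathbb C\varphi\in\mathcal S}\frac{\varphi}{\theta_\varphi}.$$
Each term depends only on the line. Stability of $\mathcal S$ under $\mathrm{SL}_2(\mathbb Z)$ gives the transformation law of weight $-1$. Stability under $\mathrm{Aut}(\mathbb C)$ gives rational coefficients. By construction, $\xi$ is odd at $p$ and $\langle\xi,\theta_{P_0}\rangle=1$. ∎

## 7. Odd forms give cross-ratios

**Proposition 7.** *Let $F$ be a holomorphic form of weight $0$ for $M$ that is odd at $p$, with $\kappa(F^\flat)=0$. Then $\Phi_F[\zeta]\in\Lambda$.*

*Proof.* Oddness gives $F_0=0$, so $c(0)=0$ and $\Phi=\Phi_F$ is defined. After multiplying $F$ by a positive integer, we may assume that $c(x)\in\mathbb Z$ whenever $Q(x)>0$.

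*Symmetries.* Let $\Gamma=\Gamma(n^2)$. Since $s^2\equiv 1\pmod{n^2}$, there is $t\in\mathrm{SL}_2(\mathbb Z)$ congruent to the scalar matrix $s$ modulo $n^2$. Recall that $nL\subset M\subset M'\subset n^{-1}L$. So, multiplying on either side, $\Gamma$ acts trivially on $M'/M$ and $t^{\pm1}$ acts as $s$. By (3), $\Phi$ is $\Gamma$-invariant in each variable, and
$$\Phi(tz_1,z_2)=\Phi(z_1,tz_2)=-\Phi(z_1,z_2).\tag{8}$$

*Exponentiation.* By Lemma 2(a), near each point of $\mathbb H^2$ the function $\Phi$ is a finite sum $-\sum c(x)\log|z_1-xz_2|^2$ plus a smooth real function. That smooth function is pluriharmonic, by Lemma 2(d) and continuity. So locally $\Phi=\log|\Psi|^2$, where $\Psi$ is a holomorphic unit times $\prod(z_1-xz_2)^{-c(x)}$.

Such a $\Psi$ is unique up to a constant of modulus one. Since $\mathbb H^2$ is simply connected, $\Psi$ continues to a meromorphic function on all of $\mathbb H^2$. By the same uniqueness, for each $\gamma\in\Gamma$ there is a constant $\chi(\gamma)$ with
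$$\Psi(\gamma z_1,z_2)=\chi(\gamma)\Psi(z_1,z_2).$$

*A modular function.* Because $\chi(\gamma)$ does not depend on $z_2$, the quotient
$$A(z_1)=\frac{\Psi(z_1,\zeta_2)}{\Psi(z_1,t\zeta_2)}$$
is $\Gamma$-invariant. The local description of $\Psi$ shows that $A$ is a nonzero meromorphic function on $\mathbb H$. It also shows that the zeros and poles of $A$ lie in $\mathrm{GL}_2^+(\mathbb Q)\zeta_2$, so they are CM points. By (8),
$$\log|A(z_1)|=\Phi(z_1,\zeta_2)=-\log|A(tz_1)|.\tag{9}$$

Let $\omega$ be the local parameter at a cusp of $\Gamma$. By Lemma 2(b), $\log|A|$ is harmonic for small $\omega\ne0$ and is $o(1/|\omega|)$. So its expansion $a\log|\omega|+\operatorname{Re}\sum_{\nu\in\mathbb Z}a_\nu\omega^\nu$ has no terms with $\nu<0$, and $A$ is meromorphic at the cusp.

*Algebraicity.* Thus $A$ is a rational function on $X(n^2)$. By (C), its divisor consists of $\overline{\mathbb Q}$-points. Riemann–Roch spaces commute with extension of the ground field, so $A$ is a complex constant times a function defined over $\overline{\mathbb Q}$.

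By Lemma 4 and (9), $A$ is finite and nonzero at the CM points $\zeta_1$ and $t\zeta_1$. The constant cancels in $A(\zeta_1)/A(t\zeta_1)$, so this ratio is algebraic. By (9),
$$\Phi_F[\zeta]=\frac12\log\left|\frac{A(\zeta_1)}{A(t\zeta_1)}\right|\in\Lambda .\qquad∎$$

## 8. Proof of the Theorem

Regard $h$ as a form for $M$; this does not change $\Phi_h$. By Proposition 3 and the hypothesis, $\Phi_h(z_1,\zeta_2)$ is bounded near $\zeta_1$. So $\kappa(h^\flat)=0$ by Lemma 4. Lemma 5 gives a holomorphic form $f$ with $\kappa(f)=0$ and $I(f)=I(h^\flat)$.

Put $F=\xi\otimes f$, with $\xi$ from Lemma 6. This is a holomorphic form of weight $0$ for $M$, and $F^\flat=f$. It is odd at $p$, because $\xi$ is and $s$ acts trivially on $N_0'/N_0$. Applying Lemma 4 twice and then Proposition 7, we obtain
$$4(-1)^kG_{k,\lambda}(\zeta)=\Phi_h[\zeta]\equiv I(h^\flat)=I(f)\equiv\Phi_F[\zeta]\equiv0\pmod\Lambda .$$
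Since $\Lambda$ is a $\mathbb Q$-vector space, $G_{k,\lambda}(\zeta_1,\zeta_2)=\log\alpha$ for a positive real algebraic number $\alpha$. ∎
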